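\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{convention}{Convention}

\newcommand{\Kd}{K_{\delta,n-\delta}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\claim}[1]{\par\medskip\noindent\textit{#1}\par\nopagebreak\noindent\ignorespaces}

\title{\textbf{Linear Thresholds for Maximising $H$-Colourings}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Guggiari and Scott proved that, for $\delta\geq3$ and $n$ large enough in terms of $\delta$ and $H$, no connected $n$-vertex graph of minimum degree at least $\delta$ has more $H$-colourings than $\Kd$. Their argument needs $n$ to be at least exponential in $\delta$. We show that $n\geq60\delta k^3\log k$ is enough, where $k\geq2$ bounds the degrees of $H$.

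We then sharpen the coefficient of $\delta$. For every non-trivial connected $H$, it suffices that $n\geq\max\{2\delta,\rho(H)\delta+O_H(1)\}$, where $\rho(H)$ is given by an explicit formula. For infinitely many $H$ this is best possible up to the additive constant, which answers a question of Engbers in the negative.

For proper $q$-colourings with $q\geq3$ we obtain the full range: if $n\geq n_0(q)$, then $\Kd$ is the unique connected maximiser for every $3\leq\delta\leq n/2$.
\end{abstract}

\section{Introduction}
An \textit{$H$-colouring} of a graph $G$, or \textit{homomorphism} from $G$ to $H$, gives each vertex of $G$ a \textit{colour} from $V(H)$ so that adjacent vertices receive adjacent colours. We write $\hom(G,H)$ for the number of these colourings. Proper $q$-colourings are the case $H=K_q$, and independent sets are the case where $H$ is an edge with a loop at one end.

Let $\cG(n,\delta)$ be the set of $n$-vertex graphs with minimum degree at least $\delta$. We are interested in when $\Kd$ maximises $\hom(G,H)$ over this set, or over its connected members. For independent sets, Cutler and Radcliffe \cite{CR14} showed that it does so for every $n\geq2\delta$, that is, whenever $\Kd\in\cG(n,\delta)$. The problem for general $H$ was introduced by Engbers \cite{E15}. Write $K_j^\circ$ for the complete graph on $j$ vertices with a loop at every vertex, and call a connected graph \textit{trivial} if it is $K_1$, $K_j^\circ$ or $K_{j,j}$ for some $j$. Engbers \cite{E17} proved that $\Kd$ is the unique connected maximiser when $H$ is connected and non-regular, $\delta\geq2$ and $n$ is sufficiently large. Guggiari and Scott \cite[Theorem 1.1]{GS19} proved the same for every non-trivial connected $H$ and every $\delta\geq3$. Later, Engbers, Erey, Fox and He \cite{EEFH} treated proper colourings of graphs with prescribed chromatic number, and Engbers \cite{E22} bounded $\hom(G,H)$ for possibly disconnected $G$ in terms of $\Kd$ and graphs of bounded order.

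The results for general $H$ all regard $\delta$ as fixed. The proofs in \cite{E17,GS19} find a large complete bipartite subgraph by applying the pigeonhole principle to $\delta$-sets of vertices, and the resulting thresholds for $n$ are at least exponential in $\delta$ and grow with $|V(H)|$. In Section \ref{sec:linear}, we use a different argument to obtain a threshold which is linear in $\delta$ and does not involve the order of $H$.

\begin{theorem}
\label{thm:linear}
Let $\delta\geq3$ and $k\geq2$, and let $H$ have maximum degree at most $k$. If
\[
n\geq60\,\delta k^3\log k,
\]
then every connected $G\in\cG(n,\delta)$ satisfies $\hom(G,H)\leq\hom(\Kd,H)$. If $H$ has a non-trivial component, then equality holds only for $G=\Kd$.
\end{theorem}

Engbers \cite{E17} asked whether $n\geq2\delta$ is enough whenever $H$ is non-regular. It is not, and the following parameter measures the obstruction.

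\begin{definition}
A \textit{biclique} of $H$ is an ordered pair $(A,B)$ of non-empty, possibly overlapping, sets of vertices such that each vertex of $A$ is adjacent to each vertex of $B$. Let $b=b(H)$ be the largest value of $\min\{|A|,|B|\}$ over all bicliques. As in \cite{GS19}, let $\cH_k$ consist of the graphs of maximum degree $k\geq1$ in which no component is $K_k^\circ$ or $K_{k,k}$. These are the graphs of maximum degree $k$ with $b<k$ (see Proposition \ref{prop:trivial}). For $H\in\cH_k$, set
\[
\rho(H)=\min\left\{\frac{\log(|A|/|B|)}{\log(|A|/b)}:(A,B)\text{ is a biclique with }|A|>b\right\}.
\]
\end{definition}
\noindent
Every non-trivial connected graph lies in some $\cH_k$. Taking $B$ to be a single vertex of degree $k$ shows that
\[
1\leq\rho(H)\leq\rho_k:=\frac{\log k}{\log k-\log(k-1)}\leq k\log k.
\]
In Section \ref{sec:counter}, we give conditions on $H$ under which $\Kd$ is still beaten at $n=\rho(H)\delta-O(1)$. In particular, this happens for a connected non-regular $H$ with $\rho(H)=\rho_k>2$, for each $k\geq3$. The same section contains a counterexample to the closing conjecture of \cite{GS19}. In Section \ref{sec:sharp}, we prove the matching upper bound.

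\begin{theorem}
\label{thm:sharp}
For every $H\in\cH_k$ there are constants $C(H)$ and $\delta_0(H)$ with the following property. Let $\delta\geq3$ and
\[
n\geq\max\{2\delta,\ \rho(H)\delta+C(H)\}.
\]
Then $\hom(G,H)<\hom(\Kd,H)$ for every connected $G\in\cG(n,\delta)$ other than $\Kd$. If $\delta\geq\delta_0(H)$, then $G$ need not be connected.
\end{theorem}
\noindent
The last sentence strengthens \cite[Theorem 1.5]{GS19}, where the conclusion is reached for $n\geq n_0(\delta,H)$. In Section \ref{sec:loopless}, we show that for loopless $H$ there is also a range of small $n$ in which $\Kd$ wins, whatever the value of $\rho(H)$.

\begin{theorem}
\label{thm:loopless}
Let $H\in\cH_k$ have no loops. If $\delta\geq\delta_1(H)$ and $2\delta\leq n\leq3\delta$, then $\hom(G,H)<\hom(\Kd,H)$ for every $G\in\cG(n,\delta)$ other than $\Kd$.
\end{theorem}
\noindent
Now let $H=K_q$ with $q\geq3$, so that $b=\lfloor q/2\rfloor$. If $q$ is odd, then $\rho(K_q)=1$. If $q$ is even, then a biclique with sides of sizes $b+1$ and $b-1$ gives $\rho(K_q)<3$, because $b^3<(b+1)^2(b-1)$ for $b\geq2$. Hence Theorems \ref{thm:sharp} and \ref{thm:loopless} cover all $n\geq2\delta$ once $\delta$ is large, and Theorem \ref{thm:linear} handles the finitely many remaining $\delta$ once $n$ is large. This gives the following answer to Engbers's questions on proper colourings \cite{E17} in the stated ranges.

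\begin{corollary}
Let $q\geq3$. If $n\geq n_0(q)$ and $3\leq\delta\leq n/2$, then $\Kd$ has strictly more proper $q$-colourings than any other connected graph in $\cG(n,\delta)$. If $\delta_2(q)\leq\delta\leq n/2$, then it has strictly more than any other graph in $\cG(n,\delta)$.
\end{corollary}

\begin{convention}
All graphs are finite and have no multiple edges. Loops are allowed in $H$, where they contribute one to the degree, but not in $G$. We write $N(v)$ for a neighbourhood in $G$ and $\Gamma(c)$ for a neighbourhood in $H$. For $A\subseteq V(H)$, the set of \textit{common} neighbours of $A$ is $\Gamma(A)$, with $\Gamma(\emptyset)=V(H)$. A biclique $(A,B)$ is \textit{maximal} if $B=\Gamma(A)$ and $A=\Gamma(B)$; if $A$ and $\Gamma(A)$ are non-empty, then $(\Gamma(\Gamma(A)),\Gamma(A))$ is a maximal biclique. Logarithms are natural.
\end{convention}

\section{Proof of Theorem \ref{thm:linear}}
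\label{sec:linear}
The only external result that we use is the following theorem, a proof of which is given by Kleitman and West.

\begin{theorem}[\cite{KW91}]
\label{thm:leaves}
Every connected graph in $\cG(n,3)$ has a spanning tree with at least $n/4+2$ leaves.
\end{theorem}
\noindent
We also record two elementary facts, versions of which appear in \cite{E17,GS19}.

\begin{proposition}
\label{prop:trivial}
Let $(A,B)$ be a biclique of $H$ with $|A|=|B|=j$, all of whose vertices have degree at most $j$. Then $A\cup B$ spans a component of $H$ equal to $K_j^\circ$ or $K_{j,j}$. Consequently, a graph $H$ of maximum degree $k\geq1$ lies in $\cH_k$ if and only if $b(H)<k$.
\end{proposition}

\begin{proof}
We have $\Gamma(c)=B$ for $c\in A$ and $\Gamma(c)=A$ for $c\in B$, so $A\cup B$ spans a component. If $A$ meets $B$, then $A=B$ and the component is $K_j^\circ$. Otherwise it is $K_{j,j}$. Conversely, both of these graphs have a biclique with two sides of size $j$.
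\end{proof}

\begin{proposition}
\label{prop:super}
Let $H\in\cH_k$, and let $G$ be obtained by adding at least one edge to $\Kd$. Then $\hom(G,H)<\hom(\Kd,H)$.
\end{proposition}

\begin{proof}
Let $c$ be a colour of degree $k$. Since $b(H)<k$, there are non-adjacent (possibly equal) colours $x,y\in\Gamma(c)$. Give one end of an added edge the colour $x$, the rest of its class the colour $y$, and the other class the colour $c$. This is an $H$-colouring of $\Kd$ but not of $G$.
\end{proof}

The proof of Theorem \ref{thm:linear} estimates in two ways how often the neighbours of a vertex leave it the largest possible choice of colours. The saving in Claim 1 below comes from the same observation as the path lemma used in \cite{E15,E17,GS19}. Claim 2 exposes a colouring in a random order, an idea of Radhakrishnan \cite{R97} which Fox, He and Manners \cite{FHM19} applied to proper colourings.

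\begin{proof}[Proof of Theorem \ref{thm:linear}]
For connected $G$, the quantity $\hom(G,H)$ is additive over the components of $H$, so we may take $H$ to be connected. If $H$ is $K_1$, $K_j^\circ$ or $K_{j,j}$, then $\hom(G,H)$ is at most $0$, $j^n$ or $2j^n$ respectively, and $\Kd$ attains these values. So let $H$ be non-trivial. By Proposition \ref{prop:super}, it is enough to prove strict inequality when $G$ does not contain $\Kd$.

Let $\Omega_j$ be the set of $H$-colourings of $G$ in which the largest degree of a colour used is exactly $j$. Let $s_j$ be the number of vectors in $V(H)^\delta$ whose entries have exactly $j$ common neighbours. Then
\[
\hom(G,H)=\sum_{j=1}^k|\Omega_j|\qquad\text{and}\qquad\hom(\Kd,H)=\sum_{j=1}^ks_jj^{n-\delta}>0.
\]
If the strict inequality fails, we can therefore fix $j$ such that $\Omega_j\neq\emptyset$ and
\begin{equation}
\label{eq:many}
|\Omega_j|\geq s_jj^{n-\delta}.
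\end{equation}
Let $h_j\geq1$ be the number of colours of degree $j$. Constant vectors show that $s_j\geq h_j$. Let $J$ be the subgraph of $H$ induced by the colours of degree at most $j$, so every member of $\Omega_j$ is a $J$-colouring. By Proposition \ref{prop:trivial}, $J$ has no biclique with both sides of size $j$. In particular, $j\geq2$. We say that $v\in V(G)$ is \textit{free} in $\psi\in\Omega_j$ if the colours in $\psi(N(v))$ have $j$ common neighbours in $J$.

\claim{Claim 1: Each vertex $v$ is free in at most $(1-j^{-2})s_jj^{n-\delta}$ members of $\Omega_j$.}
Group the colours that have $j$ neighbours in $J$ into classes according to their neighbourhoods, and let $t_1,t_2,\dots$ be the class sizes. A class and its neighbourhood form a biclique of $J$, so $t_i\leq j-1$. Also $\sum_it_i^\delta\leq s_j$. If $v$ is free, then $Y=N(v)$ is coloured from a single class. Since $G$ is connected, we can order $V(G)$, beginning with $Y$, so that each vertex outside $Y$ has an earlier neighbour and hence at most $j$ possible colours. If $|Y|>\delta$, the number of colourings in which $v$ is free is at most
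\[
\sum_it_i^{|Y|}j^{n-|Y|}\leq\Big(1-\frac1j\Big)\sum_it_i^\delta j^{n-\delta},
\]
which is small enough.

Suppose that $|Y|=\delta$. Then $G-Y$ has an edge, as otherwise every vertex outside $Y$ is joined to all of $Y$ and $G$ contains $\Kd$. Let $Z\supseteq Y$ be the longest initial segment of our order for which $G-Z$ has an edge, and let $x$ be the next vertex. Then $x$ has a neighbour in $Z$ and lies in every edge of $G-Z$. Let $xy$ be such an edge. As $y$ has degree at least $3$, it too has a neighbour in $Z$. Once $Z$ is coloured, $x$ and $y$ must therefore take adjacent colours from two given subsets of $V(J)$ of size at most $j$. There are at most $j^2-1$ ways to do this. Colouring the other vertices in order gives a total of at most $s_j(j^2-1)j^{n-\delta-2}$, which proves the claim.

\medskip
By Theorem \ref{thm:leaves}, $G$ has a spanning tree whose set $R$ of leaves has size at least $n/4$. Let $f(\psi)$ be the number of vertices of $R$ which are not free in $\psi$, and let $\bar f$ be the mean of $f$ over $\Omega_j$.

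\claim{Claim 2: $|\Omega_j|\leq nh_jj^{n-1}e^{-(\bar f-1)/(3j)}$.}
Consider the following random procedure. Choose a uniformly random vertex $w$ of $G$. The set $(V(G)\setminus R)\cup\{w\}$ induces a connected graph, so we may list it, in an order depending only on $w$, so that $w$ comes first and every other vertex has an earlier neighbour. Append the vertices of $R\setminus\{w\}$ in a uniformly random order $\pi$; each of them also has an earlier neighbour. Give $w$ a uniformly random colour of degree $j$ in $H$. Give each later vertex a colour chosen uniformly from those in $J$ that are adjacent to the colours of all its earlier neighbours, and abort if there is none.

Fix $\psi\in\Omega_j$ and a vertex $w$ for which $\psi(w)$ has degree $j$ in $H$. Given this $w$ and the order $\pi$, the procedure outputs $\psi$ with probability $h_j^{-1}\prod_{v\neq w}\ell_v^{-1}$, where $\ell_v\in\{1,\dots,j\}$ is the number of choices at $v$ when the earlier vertices agree with $\psi$. If $v\in R\setminus\{w\}$ is not free, then it has two neighbours whose colours have fewer than $j$ common neighbours in $J$. Both precede $v$ with probability at least $1/3$, and in that event $\log(j/\ell_v)\geq1/j$. By Jensen's inequality, the procedure outputs $\psi$ with probability at least
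\[
\frac{1}{nh_jj^{n-1}}\,\mathbb{E}_\pi\exp\Big(\sum_{v\neq w}\log\frac j{\ell_v}\Big)\geq\frac{e^{(f(\psi)-1)/(3j)}}{nh_jj^{n-1}}.
\]
These probabilities sum to at most $1$ over $\psi\in\Omega_j$, and a second application of Jensen's inequality proves the claim.

\medskip
Claim 1 and \eqref{eq:many} give $\bar f\geq n/(4j^2)$. Claim 2 and \eqref{eq:many} give $\bar f\leq1+3j\log(nj^{\delta-1})$. As $j\leq k$, it follows that
\begin{equation}
\label{eq:n}
n-12k^3\log n\leq4k^2+12(\delta-1)k^3\log k<12\delta k^3\log k.
\end{equation}
Put $n_1=60\delta k^3\log k$. Since $60\delta\leq2^{4\delta-4}$, we have $n_1\leq k^{4\delta}$, and so $n_1-12k^3\log n_1\geq12\delta k^3\log k$. The left side of \eqref{eq:n} is increasing for $n\geq12k^3$, so \eqref{eq:n} is false for all $n\geq n_1$. This contradiction completes the proof.
\end{proof}

\section{Counterexamples}
\label{sec:counter}
We first estimate $\hom(\Kd,H)$, using notation that will be kept for the rest of the paper. Fix $H\in\cH_k$, write $h=|V(H)|$, $b=b(H)$ and $\rho=\rho(H)$, and let $n\geq2\delta$. Asymptotic notation refers to $\delta\to\infty$ with $H$ fixed, uniformly in $n$.

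\begin{definition}
Let $\cA$ be the family of sets $A$ for which $(A,\Gamma(A))$ is a maximal biclique with both sides of size $b$. Let $\cB$ be the set of maximal bicliques $(A,B)$ with $|A|>b$, and put
\[
M=\max_{(A,B)\in\cB}|A|^{n-\delta}|B|^\delta,\qquad
\Sigma=\sum_{(A,B)\in\cB}\big(|A|^{n-\delta}|B|^\delta+|A|^\delta|B|^{n-\delta}\big).
\]
We call $H$ \textit{linked} if some edge joins a vertex of $A$ to a vertex of $A'$, where $A,A'\in\cA$ and $A'\neq\Gamma(A)$.
\end{definition}
\noindent
Note that $\Gamma$ is an involution on $\cA$ and that $M\leq\Sigma=O(M)$. If $\rho>1$, then no biclique has sides of sizes $b+1$ and $b$. In that case every biclique with both sides of size $b$ is maximal, and $\cA\neq\emptyset$.

The value of $M$ is unchanged if we maximise over all bicliques with $|A|>b$. For such a biclique, $|A|^{n-\delta}|B|^\delta=b^n(|A|/b)^{n-\sigma\delta}$, where $\sigma$ is the ratio in the definition of $\rho$. Hence, for every $C\geq0$,
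\begin{equation}
\label{eq:M}
\begin{aligned}
M&\geq(1+1/b)^Cb^n&&\text{if }n\geq\rho\delta+C,\\
M&\leq k^Cb^n&&\text{if }n\leq\rho\delta+C,\\
M&\leq(1+1/b)^{-C}b^n&&\text{if }n\leq\rho\delta-C.
\end{aligned}
\end{equation}

\begin{lemma}
\label{lem:K}
We have $\hom(\Kd,H)=\Sigma+|\cA|b^n+o(M+b^n)$.
\end{lemma}

\begin{proof}
Every colouring maps the two classes of $\Kd$ into the two sides of some maximal biclique $(A,B)$. Of the $|A|^{n-\delta}|B|^\delta$ colourings that do so for a given $(A,B)$, all but a proportion $o(1)$ map the classes onto $A$ and $B$, and these determine $(A,B)$. So $\hom(\Kd,H)=(1-o(1))\sum|A|^{n-\delta}|B|^\delta$, summed over maximal bicliques. The terms with a side larger than $b$ add up to $\Sigma$, those with both sides of size $b$ add up to $|\cA|b^n$, and the others are $o(b^n)$.
\end{proof}

\begin{theorem}
\label{thm:lower}
For every $H\in\cH_k$ there is a constant $C'$ such that, if $\delta$ is sufficiently large and $n\leq\rho\delta-C'$, then $\hom(G,H)>\hom(\Kd,H)$ in each of the following cases.
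\begin{enumerate}
\item $H$ is loopless, $n\geq4\delta$, and $G$ is the disjoint union of $K_{\delta,\delta}$ and $K_{\delta,n-3\delta}$.
\item $H$ is linked, $n\geq4\delta$, and $G$ consists of $K_{\delta,\delta}$ and $K_{\delta,n-3\delta}$ joined by one edge.
\item $H$ is linked, $\Gamma(A)=A$ for all $A\in\cA$, $n\geq2\delta+2$, and $G$ consists of $K_{\delta+1}$ and $K_{n-\delta-1}$ joined by one edge.
\end{enumerate}
\end{theorem}

\begin{proof}
In each case $\rho\geq2$. By \eqref{eq:M} and Lemma \ref{lem:K}, we can choose $C'\geq0$ so that $\hom(\Kd,H)\leq(|\cA|+b^{-2}/2)b^n$ for large $\delta$. In the first case, $\Gamma$ has no fixed point on $\cA$, so $|\cA|\geq2$, and Lemma \ref{lem:K} gives $\hom(G,H)\geq(|\cA|^2-o(1))b^n$.

In the second case, let $uu'$ be the joining edge. For $A,A'\in\cA$, let $e(A,A')$ count the adjacent pairs in $A\times A'$. There are $(e(A,A')/b^2-o(1))b^n$ colourings which map the classes of $u$ and $u'$ onto $A$ and $A'$, and the opposite classes onto $\Gamma(A)$ and $\Gamma(A')$. Since $e(A,\Gamma(A))=b^2$ and $H$ is linked, summing over $(A,A')$ gives $\hom(G,H)\geq(|\cA|+b^{-2}-o(1))b^n$. In the third case, the same count applies to the colourings which map the two cliques onto $A$ and $A'$.
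\end{proof}

For an example, let $k\geq3$ and form $F_k$ from two copies of $K_{k-1}^\circ$, on disjoint sets $Q$ and $Q'$, by adding an edge $xx'$ between them. Then $b(F_k)=k-1$. Only $x$ and $x'$ have degree $k$, and their neighbourhoods differ, so $\rho(F_k)=\rho_k>2$. A set meeting both $Q$ and $Q'$ has no common neighbour outside $\{x,x'\}$. Thus $\cA$ consists of $Q$, $Q'$ and, if $k=3$, the set $\{x,x'\}$, and the third case of Theorem \ref{thm:lower} applies. So Theorem \ref{thm:sharp} is tight for $F_k$ up to the additive constant, and $n\geq2\delta$ does not suffice for all connected non-regular $H$.

We finish this section by looking outside $\cH_k$. Guggiari and Scott \cite[Conjecture 5.1]{GS19} conjectured that, for every $H$, all large $\delta$ and all $n$ large in terms of both, each $n$-vertex graph $G$ of minimum degree $\delta$ satisfies
\begin{equation}
\label{eq:conj}
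\hom(G,H)\leq\max\big\{\hom(K_{\delta+1},H)^{\frac n{\delta+1}},\hom(K_{\delta,\delta},H)^{\frac n{2\delta}},\hom(\Kd,H)\big\}.
\end{equation}
Following Sernau \cite{S18}, they showed that unions of Tur\'an graphs violate \eqref{eq:conj} if $H$ may depend on $\delta$. In fact a single $H$ works for infinitely many $\delta$, so the conjecture is false.

\begin{proposition}
Let $H$ be the disjoint union of $K_3$ and $K_4^\circ$. For every even $\delta\geq4$, there are arbitrarily large $\delta$-regular graphs $G$ for which \eqref{eq:conj} fails.
\end{proposition}

\begin{proof}
Let $G$ consist of $m$ disjoint copies of $K_{\delta/2,\delta/2,\delta/2}$, so $n=3m\delta/2$, and put $\lambda=1+6\cdot8^{-\delta}$. Then $\hom(G,H)=(8^\delta+6)^m=4^n\lambda^m$. A proper $3$-colouring of $K_{\delta,\delta}$ is constant on one class, so $\hom(K_{\delta,\delta},H)\leq16^\delta+6\cdot2^\delta=16^\delta\lambda$. The three terms in \eqref{eq:conj} are therefore at most $4^n$, $4^n\lambda^{3m/4}$ and $4^n+3^n$. All are less than $4^n\lambda^m$ when $m$ is large.
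\end{proof}

\section{Proof of Theorem \ref{thm:sharp}}
\label{sec:sharp}
In view of Theorem \ref{thm:linear}, the main task is to handle dense graphs. In the three lemmas below, $\Lambda\geq2$ is a constant, $\delta$ is sufficiently large, $n\leq\Lambda\delta$, and $G\in\cG(n,\delta)$ is a possibly disconnected graph with vertex set $V$. All asymptotic estimates are uniform: they depend only on $H$ and $\Lambda$. Put $D=\lceil h\sqrt n\rceil$.

\begin{definition}
Suppose that each $v\in V$ has a non-empty \textit{list} $L_v\subseteq V(H)$. Adjacent vertices $u$ and $v$ are \textit{good neighbours} if $(L_u,L_v)$ is a biclique. The lists form a \textit{template} if, for every vertex, all but at most $D$ of its neighbours are good. A colouring $\psi$ \textit{fits} the template if $\psi(v)\in L_v$ for all $v$. The \textit{weight} of the template is $\prod_v|L_v|$, and the template is \textit{$W$-heavy} if its weight is at least $W\exp(-n^{2/3})$. It is \textit{wide} if some list has more than $b$ colours, and \textit{narrow} otherwise.
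\end{definition}
\noindent
Describing colourings by lists, with bicliques giving the dominant terms, is a familiar approach; see Loh, Pikhurko and Sudakov \cite{LPS10} and Engbers and Galvin \cite{EG12}. We construct the lists by a fingerprint argument in the style of Kleitman and Winston \cite{KW82}.

\begin{lemma}
\label{lem:templates}
There is a family $\cT$ of $\exp(O(\sqrt n\log n))$ templates such that every $H$-colouring of $G$ fits a member of $\cT$. In particular, for any $W>0$, the members of $\cT$ which are not $W$-heavy have total weight $o(W)$.
\end{lemma}

\begin{proof}
Given a colouring $\psi$ and a set $T\subseteq V$, let $P_v=\Gamma(\psi(N(v)\cap T))$, so that $\psi(v)\in P_v$. Say that a colour $c$ \textit{suits} a vertex $u$ if at most $\sqrt n$ neighbours $v$ of $u$ have $P_v\not\subseteq\Gamma(c)$. Start with $T=\emptyset$. While there is a vertex $u$ which $\psi(u)$ does not suit, add it to $T$ and update the sets $P_v$. Each step reduces $\sum_v|P_v|$ by more than $\sqrt n$, so the process ends with $|T|\leq h\sqrt n$.

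Now let $L_u$ consist of the colours in $P_u$ that suit $u$. Then $\psi(u)\in L_u$, and all but at most $h\sqrt n$ neighbours $v$ of $u$ satisfy $L_v\subseteq P_v\subseteq\Gamma(L_u)$. So the lists form a template which $\psi$ fits. This template is determined by $T$ and $\psi|_T$, for which there are at most $(hn+1)^D$ possibilities.
\end{proof}

We will bound weights as follows. Let $L_v$ be a largest list of a template, let $B=\Gamma(L_v)$ and let $A=\Gamma(B)\supseteq L_v$. Choose a set $Z$ of exactly $\delta-D$ good neighbours of $v$. Their lists lie in $B$, so $B\neq\emptyset$ and $(A,B)$ is a maximal biclique. All lists have size at most $|A|\leq k$. Call $u$ \textit{deficient} if $u\in Z$ and $|L_u|<|B|$, or if $u\notin Z$ and $|L_u|<|A|$. If there are $d$ deficient vertices, then
\begin{equation}
\label{eq:weight}
\prod_u|L_u|\leq|A|^{n-\delta+D}|B|^{\delta-D}\Big(1-\frac1k\Big)^d\leq|A|^{n-\delta}|B|^\delta k^De^{-d/k}.
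\end{equation}

\begin{lemma}
\label{lem:wide}
Suppose that $n\geq2\delta$ and $G$ does not contain $\Kd$. Then at most $\Sigma-M/k^2$ colourings fit an $M$-heavy wide template.
\end{lemma}

\begin{proof}
Take an $M$-heavy wide template and define $A$, $B$ and $Z$ as above. Then $(A,B)\in\cB$, so $|B|\leq b<|A|$, and \eqref{eq:weight} shows that only $O(n^{2/3})$ vertices are deficient. Call $U=\{u:|L_u|=|A|\}$ the \textit{core} of the template. It consists of the non-deficient vertices outside $Z$. Hence $|U|=n-\delta+o(n)$, and all but $o(n)$ vertices outside $U$ have list $B$. Since $|A|>b$, no two vertices of $U$ are good neighbours. Each $u\in U$ thus has at most $D$ neighbours in $U$ and at least $\delta-D$ outside it, so
\begin{equation}
\label{eq:core}
|N(u)\mathbin{\triangle}(V\setminus U)|=o(n)\qquad\text{for every }u\in U.
\end{equation}
In particular, $u$ has a good neighbour with list $B$, which forces $L_u=A$.

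By \eqref{eq:core}, two cores which intersect differ in $o(n)$ vertices. Let $U_1,\dots,U_t$ be a maximal family of pairwise disjoint cores of $M$-heavy wide templates. We may assume that $t\geq1$, and $t\leq2$ because $n-\delta\geq n/2$. Put $\eta=1/(16k^3\Lambda)$ and
\[
X_i=\{u\in V:|N(u)\cap U_i|\leq\eta n\}\supseteq U_i.
\]
By \eqref{eq:core}, there are $o(n^2)$ non-adjacent pairs between $U_i$ and its complement. Each vertex of $X_i\setminus U_i$ lies in at least $n/3$ of them, so $|X_i\setminus U_i|=o(n)$. It follows that $G[X_i]$ has maximum degree at most $2\eta n$. If $t=2$, then only $o(n)$ vertices lie outside $U_1\cup U_2$. A vertex of $X_1\cap X_2$ would then have degree at most $2\eta n+o(n)<\delta$, so $X_1$ and $X_2$ are disjoint.

\claim{Claim 1: If $\psi$ fits an $M$-heavy wide template, then $\psi(X_i)\subseteq A$ and $\psi(V\setminus X_i)\subseteq B$ for some $i\leq t$ and some $(A,B)\in\cB$.}
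Let $U$ and $(A,B)$ be the core and biclique of the template. The core meets some $U_i$, and so differs from it in $o(n)$ vertices. A vertex outside $X_i$ has at least $\eta n-o(n)$ neighbours with list $A$. One of them is good, so its own list lies in $\Gamma(A)=B$. A vertex of $X_i$ has at least $\delta-\eta n-o(n)$ neighbours with list $B$, so in the same way its list lies in $A$. This proves the claim.

\medskip
Fix $(A,B)\in\cB$ and put $\theta=|B|/|A|$, so that $1/k\leq\theta\leq1-1/k$. Define $g_i$ so that exactly $g_i|A|^{n-\delta}|B|^\delta$ colourings map $X_i$ into $A$ and $V\setminus X_i$ into $B$. With $r_i=n-\delta-|X_i|$, we have $g_i\leq\theta^{r_i}$.

\claim{Claim 2: $g_i\leq1-k^{-2}$.}
This is clear if $r_i\geq1$. Since $(A,A)$ is not a biclique, a matching of size $\mu$ in $G[X_i]$ improves our bound to $g_i\leq\theta^{r_i}(1-k^{-2})^\mu$. If $r_i=0$, then $G[X_i]$ has an edge because $G$ does not contain $\Kd$, and we are done. Suppose that $r_i=-r<0$. Only $\delta-r$ vertices lie outside $X_i$, so $G[X_i]$ has minimum degree at least $r$ and hence at least $rn/4$ edges. Its maximum degree is at most $2\eta n$, so a maximal matching has at least $r/(16\eta)\geq rk^3$ edges. Therefore $g_i\leq(ke^{-k})^r\leq1/2$, and the claim follows.

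\claim{Claim 3: $\sum_{i\leq t}g_i\leq1+\theta^{n-2\delta}-k^{-2}$.}
By Claim 2 we may assume that $t=2$, with $r_1\leq r_2$ say. As $X_1$ and $X_2$ are disjoint, $r_1+r_2\geq n-2\delta$. If $r_1\leq0$, then $g_2\leq\theta^{n-2\delta}$ and we apply Claim 2 to $g_1$. Otherwise
\[
g_1+g_2\leq\theta^{r_1}+\theta^{r_2}=1+\theta^{r_1+r_2}-(1-\theta^{r_1})(1-\theta^{r_2})\leq1+\theta^{n-2\delta}-k^{-2},
\]
as claimed.

\medskip
Multiply the bound in Claim 3 by $|A|^{n-\delta}|B|^\delta$ and sum over $\cB$. The result is at most $\Sigma-M/k^2$, so the lemma follows from Claim 1.
\end{proof}

Now suppose that $\rho>1$ and consider a $b^n$-heavy narrow template. Call a vertex \textit{full} if its list has size $b$. The bound on the weight shows that all but $O(n^{2/3})$ vertices are full, so every vertex has at least $\delta-o(n)$ full good neighbours. As $\rho>1$,
\begin{equation}
\label{eq:full}
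\text{if $u$ and $v$ are full good neighbours, then $L_u\in\cA$ and $L_v=\Gamma(L_u)$.}
\end{equation}
In particular, the list of every full vertex belongs to $\cA$.

\begin{lemma}
\label{lem:narrow}
If $\rho>1$, then $O(b^n)$ colourings fit a $b^n$-heavy narrow template.
\end{lemma}

\begin{proof}
Attach one such template to each of these colourings. Let $m=\lceil\Lambda\log(8\Lambda)\rceil$ and choose $x_1,\dots,x_m\in V$ independently and uniformly. The expected number of vertices adjacent to no $x_i$ is at most $ne^{-m/\Lambda}\leq\delta/8$, so with probability at least $3/4$ there are at most $\delta/2$ of them. For any one template, all the $x_i$ are full with probability $1-o(1)$. By averaging, we can fix $x_1,\dots,x_m$ so that at most $\delta/2$ vertices are adjacent to no $x_i$ and, for at least half of our colourings, all the $x_i$ are full in the attached template.

For each $v\in V$, fix an index $i(v)$ such that $v$ and $x_{i(v)}$ have at least $\delta/(2m)$ common neighbours. Consider an attached template in which all the $x_i$ are full. Some full vertex $u$ is a good neighbour of both $v$ and $x_{i(v)}$, so \eqref{eq:full} gives $L_v\subseteq\Gamma(L_u)=L_{x_{i(v)}}$. Thus, once $L_{x_1},\dots,L_{x_m}\in\cA$ are known, each vertex has at most $b$ possible colours. The number of our colourings is therefore at most $2|\cA|^mb^n$.
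\end{proof}
\noindent
We can now combine the dense case with Theorem \ref{thm:linear}. The treatment of components in Claim 2 is a quantitative form of the argument in \cite[Section 4]{GS19}.

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Put $\Lambda_1=60k^3\log k$ and $\Lambda=2k\Lambda_1\log k$. It suffices to find $C$ and $\delta_0$ for which the theorem holds when $\delta\geq\delta_0$. Indeed, after increasing $C$ to at least $\Lambda_1\delta_0$, the case $\delta<\delta_0$ follows from Theorem \ref{thm:linear}. So let $\delta$ be large and $G\in\cG(n,\delta)$. By Proposition \ref{prop:super}, we may assume that $G$ does not contain $\Kd$.

\claim{Claim 1: For a suitable constant $C$, we have $\hom(G,H)<\hom(\Kd,H)$ whenever $\max\{2\delta,\rho\delta+C\}\leq n\leq\Lambda\delta$.}
By Lemmas \ref{lem:templates} and \ref{lem:wide}, at most $\Sigma-M/k^2+o(M)$ colourings fit a wide member of $\cT$. If $\rho>1$, then $O(b^n)$ colourings fit a narrow member, by Lemmas \ref{lem:templates} and \ref{lem:narrow}. If $\rho=1$, then $M\geq(1+1/b)^{n/2}b^n$ by \eqref{eq:M}, so no narrow template is $M$-heavy and the narrow members contribute $o(M)$. In both cases, Lemma \ref{lem:K} gives
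\[
\hom(\Kd,H)-\hom(G,H)\geq(k^{-2}-o(1))M-O(b^n).
\]
The error terms do not depend on $C$, and $b^n\leq(1+1/b)^{-C}M$ by \eqref{eq:M}. So the right side is positive once $C$ and $\delta$ are large, which proves the claim.

\claim{Claim 2: If $n>\Lambda\delta$, then $\hom(G,H)<\hom(\Kd,H)$.}
By Theorem \ref{thm:linear}, we may assume that $G$ is disconnected. Let $s$ be the number of vectors in $V(H)^\delta$ whose entries have $k$ common neighbours, so $\hom(\Kd,H)\geq sk^{n-\delta}$. At most $k-1$ colours of degree $k$ share any one neighbourhood, and so $1\leq s\leq h(k-1)^\delta$. We show that every component $G'$ of $G$, of order $m$ say, satisfies
\begin{equation}
\label{eq:component}
\hom(G',H)\leq k^me^{-\delta/(2k)}.
\end{equation}

Suppose that $m<\Lambda_1\delta$. In a template for $G'$, every list has size at most $k$, and the good neighbours of a vertex with a list of size $k$ have smaller lists. So at least $\delta-D$ lists have size less than $k$, and the weight is at most $k^me^{-(\delta-D)/k}$, where now $D=\lceil h\sqrt m\rceil$. Lemma \ref{lem:templates}, applied to $G'$, gives \eqref{eq:component}.

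Suppose that $m\geq\Lambda_1\delta$. At most $hk^\delta$ vectors in $V(H)^\delta$ have entries with a common neighbour, and $hk^\delta(1-1/k)^{m-\delta}\leq hk^{-\delta}\leq1$. So Theorem \ref{thm:linear} gives
\begin{equation}
\label{eq:large}
\hom(G',H)\leq sk^{m-\delta}+hk^\delta(k-1)^{m-\delta}\leq2sk^{m-\delta}.
\end{equation}
This is at most $2hk^me^{-\delta/k}$, and \eqref{eq:component} follows again.

If some component has at least $\Lambda_1\delta$ vertices, we use \eqref{eq:large} for it and \eqref{eq:component} for the others to get $\hom(G,H)\leq2sk^{n-\delta}e^{-\delta/(2k)}<sk^{n-\delta}$. Otherwise $G$ has more than $2k\log k$ components, and \eqref{eq:component} gives $\hom(G,H)<k^{n-\delta}$. This proves the claim and the theorem.
\end{proof}

\section{Proof of Theorem \ref{thm:loopless}}
\label{sec:loopless}
When $n$ is well below $\rho\delta$, many graphs share the leading term $|\cA|b^n$ of Lemma \ref{lem:K}, so we need a finer estimate. Let $M^*$ be the maximum of $|A|^{n-\delta}|B|^\delta$ over all maximal bicliques with $|A|>|B|$.

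\begin{lemma}
\label{lem:fine}
If $n\geq2\delta$, then $\hom(\Kd,H)\geq\sum|A|^{n-\delta}|B|^\delta-o(M^*)$, where the sum is over all maximal bicliques $(A,B)$.
\end{lemma}

\begin{proof}
Let $(A,B)$ and $(A',B')$ be distinct maximal bicliques, and put $P=A\cap A'$ and $Q=B\cap B'$. By inclusion--exclusion, it is enough to show that $|P|^{n-\delta}|Q|^\delta=o(M^*)$, and we may assume that $P$ and $Q$ are non-empty. Since $Q=\Gamma(A\cup A')$, the biclique $(\Gamma(Q),Q)$ is maximal, and $|\Gamma(Q)|\geq|A\cup A'|>|P|$. Likewise $(\Gamma(P),P)$ is maximal and $|\Gamma(P)|>|Q|$. Writing $x=\max\{|P|,|Q|\}$ and $y=\min\{|P|,|Q|\}$, we deduce that $M^*\geq(x+1)^{n-\delta}y^\delta$. On the other hand, $|P|^{n-\delta}|Q|^\delta\leq x^{n-\delta}y^\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:loopless}]
We use the lemmas of Section \ref{sec:sharp} with $\Lambda=3$. Suppose that $G\neq\Kd$ and $\hom(G,H)\geq\hom(\Kd,H)$. By Proposition \ref{prop:super}, $G$ does not contain $\Kd$. By Theorem \ref{thm:sharp}, $n<\rho\delta+C(H)$. Hence $\rho>1$, and $M=O(b^n)$ by \eqref{eq:M}.

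\claim{Claim 1: $G$ is bipartite.}
By Lemmas \ref{lem:K}, \ref{lem:templates} and \ref{lem:wide}, at least $(|\cA|-o(1))b^n$ colourings fit a $b^n$-heavy narrow template. Consider such a template. If $A$ is the list of a full vertex, then \eqref{eq:full} shows that $\Gamma(A)$, and hence also $A$, is the list of at least $\delta-o(n)$ vertices. The sets $A$ and $\Gamma(A)$ are disjoint because $H$ has no loops. As $n\leq3\delta$, only one pair $\{A,\Gamma(A)\}$ can occur. Every vertex has a full good neighbour, so its list lies in exactly one of $A$ and $\Gamma(A)$. This splits $V$ into two parts $X$ and $Y$. A full good neighbour in the same part would require a loop in $H$, so every vertex has $o(n)$ neighbours in its own part.

Suppose that a second template gives the partition $\{X',Y'\}$. Group the four intersections into the pairs $\{X\cap X',Y\cap Y'\}$ and $\{X\cap Y',Y\cap X'\}$. A vertex in one member of a pair has at least $\delta-o(n)$ neighbours in the other. Each pair therefore covers either no vertices or at least $2\delta-o(n)$ of them. Since $n\leq3\delta$, one pair covers none, and the two partitions coincide.

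So each of the colourings above maps $X$ into $A$ and $Y$ into $\Gamma(A)$ for some $A\in\cA$. If $X$ or $Y$ contained an edge, its ends would need different colours, leaving at most $(1-1/b)|\cA|b^n$ such colourings. This is too few, and the claim follows.

\claim{Claim 2: For every $M^*$-heavy template, there is a maximal biclique $(A,B)$ such that the lists on $X$ lie in $A$ and the lists on $Y$ lie in $B$.}
Let $L_v$ be a largest list. By symmetry we may assume that $v\in X$. As in \eqref{eq:weight}, let $B=\Gamma(L_v)$ and $A=\Gamma(B)$. Put
\[
P=\{u\in X:L_u\subseteq A\}\cup\{u\in Y:L_u\subseteq B\},
\]
and suppose that $P\neq V$. Let $S$ be the set of vertices of $P$ that have a good neighbour outside $P$. Note that $v\in P\setminus S$.

We first show that $|S|\geq\delta-4D$. If not, every vertex has a good neighbour outside $S$. So $v$ has a good neighbour $v'\in P\setminus S$. The good neighbours of $v$ and $v'$ form two disjoint subsets of $P$, whence $|P|\geq2(\delta-D)$. Similarly, a vertex $z\notin P$ has a good neighbour $z'\notin P$, and the good neighbours of $z$ and $z'$ form two disjoint subsets of $(V\setminus P)\cup S$. Thus $n-|P|+|S|\geq2(\delta-D)$. Adding the two inequalities gives $|S|\geq4(\delta-D)-n\geq\delta-4D$ after all.

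If $u\in S\cap Y$, then some good neighbour of $u$ has a colour $c\notin A$ in its list. So $L_u\subseteq B'=\Gamma(A\cup\{c\})$, where $(\Gamma(B'),B')$ is a maximal biclique with $B'\subsetneq B$ and $\Gamma(B')\supsetneq A$. The same holds for $u\in S\cap X$ with $A$ and $B$ exchanged. There are now three cases.
\begin{enumerate}
\item If $|A|<|B|$, then the weight is at most $|A|^n\leq(1-1/k)^{n-\delta}M^*$, by comparison with the biclique $(B,A)$.
\item If $|A|>|B|$, then every vertex of $S$ is deficient, since the set $Z$ in \eqref{eq:weight} lies in $Y$. So the weight is at most $k^De^{-(\delta-4D)/k}M^*$.
\item If $|A|=|B|=a$, let $\ell$ be the largest size of a list on $S$. By the previous paragraph, some maximal biclique has one side of size at least $a+1$ and the other of size between $\ell$ and $a-1$. So $M^*\geq(a+1)^{n-\delta}\ell^\delta$, and the weight is at most $a^{n-\delta+4D}\ell^{\delta-4D}\leq k^{4D}(1-1/k)^{n-\delta}M^*$.
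\end{enumerate}
In each case the template is not $M^*$-heavy. This contradiction proves the claim.

\medskip
By Claim 2 and Lemma \ref{lem:templates}, we have $\hom(G,H)\leq\sum|A|^{|X|}|B|^{|Y|}+o(M^*)$, summed over all maximal bicliques. We subtract this from the bound in Lemma \ref{lem:fine}. Since $G\neq\Kd$, both $i=|X|-\delta$ and $j=|Y|-\delta$ are positive. The terms with $|A|=|B|$ cancel. If $\theta=|B|/|A|<1$, then $(A,B)$ and $(B,A)$ together contribute
\[
|A|^{n-\delta}|B|^\delta\big(1+\theta^{i+j}-\theta^i-\theta^j\big)=|A|^{n-\delta}|B|^\delta(1-\theta^i)(1-\theta^j),
\]
which is at least $k^{-2}|A|^{n-\delta}|B|^\delta$. Hence $\hom(\Kd,H)-\hom(G,H)\geq(k^{-2}-o(1))M^*>0$, contrary to our assumption.
\end{proof}

\section{Conclusion}
For $\delta\geq3$, let $\kappa(\delta,H)$ be the least integer $N\geq2\delta$ such that $\Kd$ maximises the number of $H$-colourings among connected graphs in $\cG(n,\delta)$ for all $n\geq N$. For fixed $H\in\cH_k$ and large $\delta$, our results give the following picture.

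\begin{enumerate}
\item \textit{$\rho(H)<2$, or $H$ is loopless and $\rho(H)<3$.}\\
Here $\kappa(\delta,H)=2\delta$, by Theorems \ref{thm:sharp} and \ref{thm:loopless}.

\item \textit{$H$ is linked and $\rho(H)>4$.}\\
Here $\kappa(\delta,H)=\rho(H)\delta+O(1)$, by Theorems \ref{thm:sharp} and \ref{thm:lower}. If $\Gamma$ fixes every member of $\cA$, then $\rho(H)>2$ is enough. In particular, the largest value of $\limsup_{\delta\to\infty}\kappa(\delta,H)/\delta$ over $H\in\cH_k$ is exactly $\rho_k$, for every $k\geq3$.

\item \textit{All other $H\in\cH_k$.}\\
We know that $2\delta\leq\kappa(\delta,H)\leq\rho(H)\delta+O(1)$, but we have not determined where in this interval it lies.
\end{enumerate}
\noindent
The values of $n$ for which $\Kd$ is extremal need not form an interval. If $H$ consists of two copies of $K_{3,3}$ joined by an edge, then $H$ is loopless and linked with $\rho(H)=\rho_4>4.8$. For large $\delta$, the graph $\Kd$ is then extremal for $2\delta\leq n\leq3\delta$, is not extremal for $4\delta\leq n\leq\rho_4\delta-O(1)$, and is extremal again for $n\geq\rho_4\delta+O(1)$.

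Since $\rho_k\sim k\log k$, the bound in Theorem \ref{thm:linear} is within a factor $O(k^2)$ of the best possible bound in terms of $\delta$ and $k$. We expect that this factor can be removed.

\begin{conjecture}
There is an absolute constant $c$ such that $\kappa(\delta,H)\leq c\,\delta k\log k$ for every $\delta\geq3$ and every graph $H$ of maximum degree $k\geq2$.
\end{conjecture}

\begin{thebibliography}{99}
\bibitem{CR14} J. Cutler and A.J. Radcliffe, The maximum number of complete subgraphs in a graph with given maximum degree, {\em J Combin Theory Ser B} {\bf 104} (2014), 60--71.
\bibitem{E15} J. Engbers, Extremal $H$-colorings of graphs with fixed minimum degree, {\em J Graph Theory} {\bf 79} (2015), 103--124.
\bibitem{E17} J. Engbers, Maximizing $H$-colorings of connected graphs with fixed minimum degree, {\em J Graph Theory} {\bf 85} (2017), 780--787; arXiv:1601.05040.
\bibitem{E22} J. Engbers, Maximizing the number of $H$-colorings of graphs with a fixed minimum degree, preprint (2022).
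\bibitem{EEFH} J. Engbers, A. Erey, J. Fox and X. He, Tomescu's graph coloring conjecture for $\ell$-connected graphs, arXiv:1912.03236.
\bibitem{EG12} J. Engbers and D. Galvin, $H$-colouring bipartite graphs, {\em J Combin Theory Ser B} {\bf 102} (2012), 726--742.
\bibitem{FHM19} J. Fox, X. He and F. Manners, A proof of Tomescu's graph coloring conjecture, {\em J Combin Theory Ser B} {\bf 136} (2019), 204--221.
\bibitem{GS19} H. Guggiari and A. Scott, Maximising $H$-colourings of graphs, {\em J Graph Theory} {\bf 92} (2019), 172--185; arXiv:1611.02911.
\bibitem{KW91} D.J. Kleitman and D.B. West, Spanning trees with many leaves, {\em SIAM J Discrete Math} {\bf 4} (1991), 99--106.
\bibitem{KW82} D.J. Kleitman and K.J. Winston, On the number of graphs without 4-cycles, {\em Discrete Math} {\bf 41} (1982), 167--172.
\bibitem{LPS10} P.-S. Loh, O. Pikhurko and B. Sudakov, Maximizing the number of $q$-colorings, {\em Proc London Math Soc} {\bf 101} (2010), 655--696.
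\bibitem{R97} J. Radhakrishnan, An entropy proof of Bregman's theorem, {\em J Combin Theory Ser A} {\bf 77} (1997), 161--164.
\bibitem{S18} L. Sernau, Graph operations and upper bounds on graph homomorphism counts, {\em J Graph Theory} {\bf 87} (2018), 149--163.
\end{thebibliography}
\end{document}
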